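# Smaller Gain and Lower Cost: A Square-Root Law for Adaptive Chaos Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost at which two chaotic systems synchronize under adaptive speed reduction and/or coupling enhancement, when they share a noise of arbitrarily small intensity. We prove that the final coupling-speed ratio never lies below the first zero of the transverse Lyapunov exponent. If this zero is simple, the ratio converges to it as the adaptive gain $\gamma$ tends to zero. The excess cost is of order $\sqrt\gamma$ and has a Rayleigh limit law, whose scale is fixed by quantities measurable at constant coupling. The result holds for every unsynchronized initial state and for a class of dissipative fields that contains the Lorenz field. Without noise, near-minimality of the cost can fail on an open set of initial states.

PACS numbers: 05.45.Xt, 05.40.-a

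Two identical chaotic systems can synchronize once their coupling makes the transverse Lyapunov exponent negative [1, 2]. Just below this threshold the error is typically intermittent, with long quiet phases separated by bursts [3]. The threshold depends on a model that is often unknown, so it is natural to let the measured error adjust the coupling, and to ask how far the adjustment overshoots.

Wang [4] proposed error-driven laws that slow the systems down and strengthen their coupling. He observed in simulations of two Lorenz systems that small gains give a nearly critical coupling-speed ratio. Related laws have since been developed for pairs and networks [5–9]. The Lyapunov-function proofs for such laws [5, 7] establish synchronization but do not locate the final coupling, and the evidence that it is small remains numerical [4, 7]. To our knowledge, neither its small-gain limit nor the rate of approach has been established.

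In this Letter we obtain the limit, the rate and the limiting distribution for the algorithms of [4]. The algorithms are unchanged, but we add a common noise of any positive intensity. We also show that some such addition is needed for a general theorem.

Consider two systems in $\mathbb R^n$, $n\ge2$,

$$
\begin{aligned}
dx&=[\tau F(x)+kH(y-x)]\,dt+\epsilon\sqrt\tau\,d\beta_x,\\
dy&=[\tau F(y)+kH(x-y)]\,dt+\epsilon\sqrt\tau\,d\beta_y .
\end{aligned}\tag{1}
$$

Here $\tau$ is the speed factor, $k$ is the coupling strength, and $H\ne0$ is a diagonal matrix of zeros and ones that selects the coupled variables. The standard Brownian motions $\beta_x,\beta_y$ have cross-variation $R(x-y)I\,dt$, where $R(v)=\exp(-|v|^2/2\zeta^2)$. Thus both systems sample one random field of correlation length $\zeta$, and the set $x=y$ remains invariant. The model of [4] has $\epsilon=0$ and one coupled variable.

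With $h=|H(x-y)|^2$, the adaptive algorithms are

$$
\dot\tau=\gamma a_\tau h\,(\tau^*-\tau),\qquad \dot k=\gamma a_k h\,(k^*-k),\tag{2}
$$

where $\tau(0)>\tau^*>0$, $0<k(0)<k^*$, and $a_\tau,a_k\ge0$ are not both zero. Both $\tau$ and $k$ are functions of $\gamma\int h\,dt$. Hence the cost $c=k/\tau$ increases from $c_0$ to a limit $\hat c\le c^*$, where $c^*$ corresponds to $\int h\,dt=\infty$. If both algorithms are active, $c^*=k^*/\tau^*$.

From now on we use $\int\tau\,dt$ as time. This replaces $(\tau,k)$ by $(1,c)$ in (1), and

$$
\dot c=\gamma w(c)h,\qquad w=\frac{a_k(k^*-k)+a_\tau c(\tau-\tau^*)}{\tau^2}.\tag{3}
$$

The function $w(c)$ is smooth, bounded and positive on $[c_0,c^*)$, and does not depend on $\gamma$.

Put $m=(x+y)/2$ and $v=x-y$. At constant $c$, linearization about $v=0$ gives

$$
dm=F(m)\,dt+\epsilon\,d\beta,\qquad dv=(F'(m)-2cH)v\,dt+(\epsilon/\zeta)|v|\,d\beta',\tag{4}
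$$

with independent Brownian motions $\beta,\beta'$. The transverse exponent is $\lambda(c)=\lim t^{-1}\log|v(t)|$. We make two assumptions.

**(F)** $F$ is smooth, its derivatives of order two and higher are bounded, and $x\cdot F(x)\le C-a|x|^2$ for some $a>0$.

**(T)** There is $\bar c\in(c_0,c^*)$ such that $\lambda>0$ on $[c_0,\bar c)$, $\lambda(\bar c)=0$, and $\alpha=-\lambda'(\bar c)>0$.

Two more constants describe the systems at constant cost:

$$
D=\lim_{t\to\infty}\frac{\operatorname{Var}\log|v(t)|}{t},\qquad 
\kappa=\lim_{c\uparrow\bar c}\frac{\mu_c(h)}{\lambda(c)}.\tag{5}
$$

The first refers to (4) at $c=\bar c$. In the second, $\mu_c$ is the unsynchronized stationary law of the nonlinear pair.

**Theorem.** *Assume (F) and (T), and let $\epsilon>0$ and $x(0)\ne y(0)$.*

*(a) For every $\gamma>0$, almost surely $\hat c\ge\bar c$, and $x-y\to0$ whenever $\hat c<c^*$. If $\lambda(c^*)<0$, then $\hat c<c^*$ almost surely.*

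*(b) The limits (5) exist and are finite and positive. For every $s\ge0$,*

$$
\lim_{\gamma\to0}\mathbb P\big(\hat c-\bar c>s\sqrt\gamma\big)=\exp\Big(-\frac{\alpha s^2}{D\kappa\,w(\bar c)}\Big),\tag{6}
$$

*uniformly over bounded sets of initial states.*

In particular, the probability of synchronization tends to one, the cost tends to $\bar c$ in probability, and the order $\sqrt\gamma$ is exact.

The following picture motivates (6) but is not used in the proof. Near threshold, $\log|v|$ resembles a Brownian motion with drift $-\alpha(c-\bar c)$, reflected by the nonlinearity, and $c$ grows in proportion to the amount of reflection. This is Knight's process with inert drift [10], whose total reflection has a Gaussian tail [10, 11]. The work lies in controlling the nonlinear bursts and the infinite time horizon. We use perturbed test functions [12] and correctors of the kind developed for two-point motions in [13, 14]. Linear laws like the second limit in (5) are known in related settings [14, 15].

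We first fix notation. Let $X=\{(m,v):v\ne0\}$. At constant cost the generator on $X$ is

$$
L_c=\tfrac12[F(x)+F(y)]\cdot\nabla_m+[F(x)-F(y)-2cHv]\cdot\nabla_v+\tfrac{\epsilon^2}4(1+R)\Delta_m+\epsilon^2(1-R)\Delta_v .
$$

Write $L=L_{\bar c}$, $\delta=c-\bar c$ and $B=-2Hv\cdot\nabla_v$, so that $L_c=L+\delta B$. The adaptive process has generator $\mathcal A=L_c+\gamma wh\,\partial_c$. Put $\Gamma(f,g)=L(fg)-fLg-gLf$ and $\Gamma(f)=\Gamma(f,f)$. A superscript $0$ denotes the corresponding objects for (4). Define

$$
\rho=\frac{|v|}{\sqrt{1+|v|^2}},\quad \ell=\log\rho,\quad \langle z\rangle=\sqrt{1+|x|^2+|y|^2},\quad V_A=e^{A\langle z\rangle}.
$$

Below, $A$ is a sufficiently large number. Constants $C,b>0$ and compact sets $K\subset X$ may change from line to line.

We measure derivatives by $\partial_m$ and $\rho\,\partial_v$. Since $1-R$ is comparable to $\rho^2$, the operator $L_c$ is uniformly elliptic in these derivatives, with polynomially growing drift.

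Call a smooth function *moderate* if it and each of its derivatives is $O(V_A)$ for some $A$. Interior Schauder estimates [16] on balls of radius $\langle z\rangle^{-2}$ show that $f$ is moderate whenever $f=O(V_A)$ and $L_cf$ is moderate.

Call $f$ *negligible* if $f=O(V_A)$ for some $A$ and $f\to0$ as $v\to0$, uniformly for bounded $m$. In that case, for all large $A$ and every $\nu>0$, there are $C$ and $K$ such that

$$
|f|\le\nu V_A+C1_K .\tag{7}
$$

The product rule gives

$$
\rho^{-Q}L_c(\rho^Qf)=L_cf+Q[fL_c\ell+\Gamma(\ell,f)]+\tfrac12Q^2f\,\Gamma(\ell).\tag{8}
$$

By (F), $L_c\langle z\rangle\le C-a\langle z\rangle$ and $|L_c\ell|\le C\langle z\rangle$, while $\Gamma(\ell)$ and $\Gamma(\langle z\rangle)$ are bounded. Therefore, for large $A$, $0\le Q\le2$ and $0\le c\le c^*$,

$$
L_c(\rho^QV_A)\le\rho^Q(C_A-V_A).\tag{9}
$$

The case $Q=0$ excludes explosion. The bounds on $L_c\ell$ and $\Gamma(\ell)$ show that $v$ does not vanish in finite time.

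We need two standard facts.

**(E)** [17, Theorem 5.2] Let $\mathcal G$ generate a smooth, elliptic, nonexplosive diffusion on a connected manifold. Suppose that $W\ge1$ and $\mathcal GW\le-bW+C1_K$ with $K$ compact. Then there is a unique invariant probability $\pi$, and the semigroup converges to $\pi$ exponentially in the $W$-weighted supremum norm. Consequently, for smooth $f=O(W)$, the equation $\mathcal Gr=f-\pi(f)$ has a smooth solution $r=O(W)$.

**(S)** [18] Suppose that $\Psi$ is bounded below and $\mathcal A\Psi\le\phi_1-\phi_2$ with $\phi_1,\phi_2\ge0$. Almost surely on the event $\int\phi_1\,dt<\infty$, the process $\Psi$ has a finite limit and $\int\phi_2\,dt<\infty$.

Put $u=\log|v|$ and $\omega=v/|v|$. Under (4), $\xi=(m,\omega)$ is an elliptic diffusion on $\mathbb R^n\times S^{n-1}$. Fact (E) applies to it with $W=(1+|m|^2)^{1/2}$ and with $\exp(AW)$. Let $\pi_c$ be its invariant law. Since

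$$
L_c^0u=\omega\cdot(F'(m)-2cH)\omega+(n-2)\epsilon^2/2\zeta^2,
$$

we have $\lambda(c)=\pi_c(L_c^0u)$, and there is a moderate $\chi_c(\xi)=O(1+|m|)$ with $L_c^0(u+\chi_c)=\lambda(c)$. Write $\chi,\pi$ for $\chi_{\bar c},\pi_{\bar c}$.

At $c=\bar c$ the process $u+\chi$ is a martingale, so $D=\pi(\Gamma^0(u+\chi))\ge\epsilon^2/\zeta^2$. Also $\lambda(c)=\delta\,\pi_c(B(u+\chi))$. The law $\pi_c$ is continuous in $c$, because it is unique and its $m$-marginal does not depend on $c$. Thus $\alpha=-\pi(B(u+\chi))$. By (E) there are moderate functions $\chi_1(\xi),\chi_2(\xi)$ with

$$
L^0\chi_1=\tfrac12D-\tfrac12\Gamma^0(u+\chi),\qquad L^0\chi_2=-\alpha-B(u+\chi).\tag{10}
$$

For moderate $f(\xi)$, Taylor expansion of the coefficients at $v=0$ shows that $L_cf-L_c^0f$ and $L_c\ell-L_c^0u$ are $\rho$ times moderate functions. The same holds for the corresponding differences with $\Gamma$ and $B$.

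The proof has seven steps.

*(i) The measured error controls the whole error.* We have

$$
L_ch=2Hv\cdot[F(x)-F(y)]-4ch+2\epsilon^2(1-R)\operatorname{tr}H
$$

and $|F(x)-F(y)|^2\le C\rho^2V_A$. Hence $L_ch\ge b\rho^2-\nu\rho^2V_A-C_\nu h$ for every $\nu>0$. Take $\nu=b/2C_A$ and $Y=\rho^2V_A-(C_A/b)h$. Since $h\le C\rho^2\langle z\rangle^2$, the function $Y$ is bounded below, and (9) gives

$$
L_cY\le-\tfrac12\rho^2V_A+Ch .\tag{11}
$$

If $\hat c<c^*$, then $\int h\,dt<\infty$, and (S) gives $\int\rho^2V_A\,dt<\infty$. By (9) with $Q=2$ and (S) again, $\rho^2V_A$ converges. Its limit must be zero, so $v\to0$.

Fix $c_1\in(\bar c,c^*)$, and let $T\le\infty$ be the time at which $c$ reaches $c_1$. By (3), $\int_0^Th\,dt\le C/\gamma$. Itô's formula and (11) then yield, for every $A$ and $\gamma\le1$,

$$
\mathbb E\int_0^T\rho^2V_A\,dt\le C/\gamma .\tag{12}
$$

*(ii) The cost cannot stop below threshold.* Fix $c'\in[c_0,\bar c)$ and put $\Psi=-\ell-\chi_{c'}+\nu V_A$, where $\nu C_A=\lambda(c')/2$. This function is proper, that is, it tends to $+\infty$ outside compact subsets of $X$. By (7) and (9), for $c$ in a neighborhood of $c'$,

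$$
L_c\Psi\le-\tfrac12\lambda(c')+C1_K .\tag{13}
$$

Suppose that $\hat c$ lies in this neighborhood and $\hat c<\bar c$. Step (i) gives $v\to0$, so $\int1_K\,dt<\infty$ and $\Psi\to\infty$. This contradicts (S), applied from an integer time after which $c$ stays in the neighborhood. Countably many such neighborhoods cover $[c_0,\bar c)$, so $\hat c\ge\bar c$ almost surely.

Now suppose $\lambda(c^*)<0$. Put $\Psi^*=\rho^Q(1+Q\chi_{c^*}+Q\nu V_A)$, where $\nu C_A=|\lambda(c^*)|$. For small fixed $Q>0$, this function is comparable to $\rho^QV_A$. For $c$ near $c^*$, (7)–(9) give $L_c\Psi^*\le-b\Psi^*+C1_K$.

Once $c$ is that close to $c^*$, optional stopping shows that a state with $\Psi^*<\frac12\min_K\Psi^*$ returns to $K$ with probability at most $1/2$. By ellipticity, such states are reached from $K$ within unit time with probability bounded below. The visits to $K$ therefore cease almost surely. Then (S) gives $\int\Psi^*dt<\infty$, and so $\int h\,dt<\infty$. This proves (a).

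*(iii) An expansion at threshold.* Let $p=\chi+r$, where $r$ is moderate and has negligible first derivatives. Put $\psi=-\ell-p$ and suppose that $L\psi=O(\rho V_A)$. For $0<Q\le1$ define

$$
P=1+Qp+Q^2(\tfrac12p^2+\chi_1)+Q\delta\chi_2 .
$$

Substituting in (8) and collecting powers of $Q$ and $\delta$ gives

$$
\begin{aligned}
\rho^{-Q}L_c(\rho^QP)={}&-Q(1+Qp)L\psi+Q^2[\tfrac12\Gamma(\psi)+L\chi_1]\\
&+Q\delta[L\chi_2-B\psi]+O\big(Q(Q+|\delta|)^2V_A\big).
\end{aligned}
$$

By (10), the functions

$$
\mathcal E_1=\tfrac12\Gamma(\psi)+L\chi_1-\tfrac12D-pL\psi,\qquad \mathcal E_2=L\chi_2-B\psi+\alpha
$$

are negligible. Thus

$$
\begin{aligned}
\rho^{-Q}L_c(\rho^QP)={}&-QL\psi+Q(\tfrac12DQ-\alpha\delta)\\
&+Q^2\mathcal E_1+Q\delta\,\mathcal E_2+O\big(Q(Q+|\delta|)^2V_A\big).
\end{aligned}\tag{14}
$$

*(iv) A Poisson equation for the bursts.* We now choose $r$ so that

$$
L\psi=h/\kappa\tag{15}
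$$

for some constant $\kappa>0$, which step (v) identifies with (5). Put $\Lambda=-\ell-\chi$ and $N=L\Lambda$. Since $\lambda(\bar c)=0$, $N$ is $\rho$ times a moderate function.

Form $P$ with $r=0$, $\delta=0$ and $Q=\eta<1/2$, and set

$$
W_A=\rho^\eta(V_A-\eta^{-5/2}P)+C .
$$

Choose $C$ so that $W_A\ge1$ and $W_A$ is comparable to $1+\rho^\eta V_A$. By (9) and (14),

$$
\rho^{-\eta}LW_A\le C_A-V_A-\tfrac12D\eta^{-1/2}+C\eta^{1/2}V_A+\eta^{-3/2}N-\eta^{-1/2}\mathcal E_1 .
$$

Given a large $A$, take $\eta$ small and apply (7) to the last two terms. Replacing $L$ by $L_c$ adds only $O(|\delta|V_A)$ to this bound, because (9) holds for all $c$. Hence, for $c$ near $\bar c$,

$$
L_cW_A\le-\tfrac12\rho^\eta V_A+C1_K .\tag{16}
$$

Fix one $\eta$ that works for both $A$ and $A+1$.

For every $b>0$ the function $\Lambda+b\rho^\eta V_A$ is proper. Indeed, $b\rho^\eta V_A\ge\log b+\eta\ell+A\langle z\rangle$, and $|\chi|\le C\langle z\rangle$ with $C$ independent of $A$. For $\mathcal G=\rho^{-\eta}L$, (16) gives

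$$
\mathcal G(\Lambda+W_A)\le C,\qquad \mathcal GW_A\le-bW_A+C1_K .
$$

The first inequality excludes explosion [19], so (E) applies to $\mathcal G$. Let $\tilde\pi$ be its invariant law and put $\mu(f)=\tilde\pi(\rho^{-\eta}f)$. For every linear combination $f$ of $N$ and $h$, we obtain a moderate solution of

$$
Lr=f-\mu(f)\rho^\eta,\qquad |r|\le CW_A .\tag{17}
$$

We claim that $\mu(N)>0$. Otherwise take $f=N$, so that $\psi_0=\Lambda-r$ satisfies $L\psi_0\le0$. For each $\nu>0$ the function $\psi_0+\nu W_{A+1}$ is proper. By (16), it attains its minimum in a compact set independent of $\nu$. Letting $\nu\to0$ shows that $\psi_0$ attains a global minimum, so it is constant by the strong maximum principle [16]. This is impossible, since $\psi_0\to\infty$ as $v\to0$ at fixed $m$.

Since $\tilde\pi$ has full support, $\mu(h)>0$. Set $\kappa=\mu(h)/\mu(N)$ and solve (17) with $f=N-h/\kappa$. Then $\psi=\Lambda-r$ satisfies (15).

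It remains to check that the first derivatives of $r$ are negligible. By (17) and the Schauder estimates, every sequence of translates $r(\xi,u+u_j)$ with $u_j\to-\infty$ has a subsequence converging locally in $C^2$. The limit $r_\infty$ is bounded and satisfies $L^0r_\infty=0$. We show that it is constant, by the classical Choquet–Deny argument.

Fix $u_0\in\mathbb R$, and let $M$ be the supremum of $d=r_\infty(\xi,u+u_0)-r_\infty(\xi,u)$. The process $\xi$ almost surely hits a fixed compact set. By optional stopping, $M$ is therefore approached with $\xi$ in that set. Translating in $u$ along a maximizing sequence gives another bounded solution, for which $d$ attains $M$. The strong maximum principle makes this $d$ identically $M$, and boundedness of the solution forces $M=0$.

As $u_0$ is arbitrary, $r_\infty$ does not depend on $u$, and it is constant by ergodicity of $\xi$. So (14) holds with the function $\psi$ of (15), which we use from now on.

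*(v) Identification of $\kappa$.* For $c_0\le c<\bar c$, inequality (13) with $c'=c$ gives positive recurrence on $X$ [19], so $\mu_c$ exists and is unique. By (9) and (11), $\mu_c(V_A)\le C_A$ and $\mu_c(\rho^2)\le C\mu_c(h)$. Moreover,

$$
L_c(\psi-\delta\chi_2)=h/\kappa+\alpha\delta-\delta\,\mathcal E_2+O(\delta^2V_A).
$$

The left side has stationary mean zero, as one sees by dividing Itô's formula by $t$ and letting $t\to\infty$. By (7), for every $\nu>0$,

$$
|\mu_c(h)/\kappa+\alpha\delta|\le|\delta|\,\big(\nu C_A+C_\nu\,\mu_c(h)+C|\delta|\big).
$$

This first gives $\mu_c(h)=O(|\delta|)$. Letting $\delta\uparrow0$ and then $\nu\to0$ proves the second limit in (5).

*(vi) Bursts in the critical window.* Put $s=\delta/\sqrt\gamma$, so that $\dot s=\sqrt\gamma\,wh$. For every compact interval $J$, every $A$ and small $\gamma$, we claim that

$$
\mathbb E\int_0^\infty1_J(s)\,\rho V_A\,dt\le C\gamma^{-1/2}.\tag{18}
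$$

Add to $W_A$ a large multiple of $Y$ and a constant. By (11) and (16), this gives a function $0\le Z\le CV_A$ with $L_cZ\le-\frac12\rho V_A+Ch$ near $\bar c$. Let $g_0(s)\ge0$ be smooth, compactly supported and equal to one on $J$. Then

$$
\mathcal A(g_0Z)\le-\tfrac12g_0\,\rho V_A+Cg_0h+C\sqrt\gamma\,hV_A .
$$

For small $\gamma$, $g_0$ vanishes initially and after time $T$. The equation for $s$ gives $\int g_0h\,dt\le C\gamma^{-1/2}$. Since $hV_A\le C\rho^2V_{A+1}$, (12) bounds the expected integral of the last term up to time $T$ by $C\gamma^{-1/2}$. Itô's formula now gives (18).

*(vii) The limit law.* Write $\bar w=w(\bar c)$ and $\hat s=(\hat c-\bar c)/\sqrt\gamma$. Fix $q>0$ and a compact interval $J$ on which $\frac12Dq-\alpha s$ does not vanish, and let $\sigma=\pm1$ be its sign there. Let $g\ge0$ be smooth and supported in $J$. Define $f$ by

$$
f(-\infty)=0,\qquad f'=\frac{q}{\kappa\bar w}\,g-g' .
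$$

With $Q=q\sqrt\gamma$, set

$$
\Phi=\rho^Q(P-\sigma\nu\gamma V_A),\qquad U=f(s)+g(s)\Phi ,
$$

where $\nu C_A=q\min_J|\frac12Dq-\alpha s|$.

Apply (14), (15) and (9), and bound $q^2\mathcal E_1+qs\,\mathcal E_2$ by (7) with $\nu/2$ in place of $\nu$. For $s\in J$ this gives

$$
\begin{aligned}
\sigma\rho^{-Q}L_c\Phi\ge{}&-\sigma Qh/\kappa+\gamma q|\tfrac12Dq-\alpha s|+\nu\gamma(V_A-C_A)\\
&-\gamma(\tfrac12\nu V_A+C1_K)-C\gamma^{3/2}V_A .
\end{aligned}
$$

For small $\gamma$ it follows that

$$
\sigma L_c\Phi\ge-\sigma Q\rho^Qh/\kappa-C\gamma1_K .\tag{19}
$$

Next,

$$
\mathcal AU=gL_c\Phi+\sqrt\gamma\,wh\,(f'+g'\Phi+g\,\partial_s\Phi).
$$

On $J$ we have $w=\bar w+O(\sqrt\gamma)$ and

$$
|\Phi-1|+|\rho^Q-1|+|\partial_s\Phi|\le C\sqrt\gamma\,(|\ell|+V_A).
$$

By the choice of $f$, we also have $\sqrt\gamma\,\bar wh(f'+g')=gQh/\kappa$, which cancels the leading term of (19). Therefore

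$$
\sigma\mathcal AU\ge-C\gamma1_J(s)\,[1_K+h(|\ell|+V_A)]\ge-C\gamma1_J(s)\,\rho V_{A+1}.
$$

By (18), the expected time integral of the right side is $O(\sqrt\gamma)$.

Since $V_A$ dominates $P$, we have $\sigma\Phi\le C_\gamma\rho^Q$, so $\sigma U$ is bounded above. By step (i), $g(s)\rho^Q\to0$ almost surely. Hence $\limsup_{t\to\infty}\sigma U\le\sigma f(\hat s)$. For small $\gamma$, $U$ vanishes at time zero. Itô's formula, localization and Fatou's lemma now give $\sigma\,\mathbb Ef(\hat s)\ge-C\sqrt\gamma$. In terms of $G_\gamma(s)=\mathbb P(\hat s>s)$, this reads

$$
\sigma\int\Big(\frac{q}{\kappa\bar w}\,g-g'\Big)G_\gamma\,ds\ge-C\sqrt\gamma .\tag{20}
$$

The constant is uniform over bounded sets of initial states.

Take any sequence $\gamma\to0$ and any bounded sequence of initial states. By Helly's theorem, a subsequence of $G_\gamma$ converges to a nonincreasing function $G$. Part (a) gives $G=1$ for $s<0$. By (20), for every $q>0$ and in the sense of distributions,

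$$
G'\ge-\frac{qG}{\kappa\bar w}\ \text{ on }\ s<\frac{Dq}{2\alpha},\qquad 
G'\le-\frac{qG}{\kappa\bar w}\ \text{ on }\ s>\frac{Dq}{2\alpha}.
$$

The first inequality, together with monotonicity, makes $G$ locally Lipschitz, so $G(0)=1$. Letting rational $q$ approach $2\alpha s/D$ from both sides gives

$$
G'=-\frac{2\alpha s}{D\kappa\bar w}\,G\quad\text{for almost every }s>0 .
$$

Every subsequential limit is therefore the right side of (6). This completes the proof.

For illustration, take the Lorenz field

$$
F=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big).
$$

After the origin is moved to $(0,0,38)$,

$$
x\cdot F=-10x_1^2-x_2^2-\tfrac83x_3^2-\tfrac{304}3x_3 ,
$$

so (F) holds with no truncation. If all variables are coupled, then $\lambda(c)=\lambda(0)-2c$ for any $F$. In that case (T) holds with $\alpha=2$ whenever $2c_0<\lambda(0)<2c^*$, that is, whenever the noisy system is chaotic and its threshold lies in the allowed range. For coupling through $x_1$ alone, (T) is the usual transversal crossing of the master stability function [2], which we assume and have not proved.

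For that coupling, Ref. [4] reports a critical cost of $3.95$, and final costs of $5.52$ and $4.14$ at $\gamma=2\times10^{-3}$ and $2\times10^{-5}$. The excess costs divided by $\sqrt\gamma$ are about $35$ and $42$. These are two noise-free runs, so their agreement with square-root scaling is only suggestive.

An argument based on global stability at constant cost could not reach such values. For every $0<c<135$, the noise-free pair has, in the original coordinates, the unsynchronized equilibrium

$$
x=(\theta,\phi\theta,28-\phi),\qquad y=(-\theta,-\phi\theta,28-\phi),
$$

where $\phi=1+c/5$ and $\theta^2=8(28-\phi)/(3\phi)$.

Suppose next that only the speed adapts, with $a_k=0$ and $a_\tau=1$. Let $\bar\tau=k(0)/\bar c$ be the critical speed and $\hat\tau$ the final speed. Then (3) and (6) give

$$
\mathbb P\big(\bar\tau-\hat\tau>s\sqrt\gamma\big)\to\exp\Big(-\frac{\alpha\bar c\,s^2}{D\kappa(\bar\tau-\tau^*)}\Big).
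$$

If only the coupling adapts, with $\tau\equiv1$, $a_\tau=0$ and $a_k=1$, the final coupling $\hat k$ satisfies

$$
\mathbb P\big(\hat k-\bar c>s\sqrt\gamma\big)\to\exp\Big(-\frac{\alpha s^2}{D\kappa(k^*-\bar c)}\Big).
$$

In either case, halving the overshoot asymptotically requires a gain four times smaller.

Finally, the noise cannot simply be dropped. Let $\epsilon=0$ and $H=I$, and append to the Lorenz field an independent variable with $\dot x_4=M(x_4-x_4^3)$, $M>0$. Modify the cubic for $|x_4|>2$ so that (F) holds. On both chaotic attractors, at $x_4=\pm1$, the transverse exponent is $\lambda_1-2c$, where $\lambda_1$ is the largest Lorenz exponent. The threshold $\lambda_1/2$ thus does not depend on $M$.

However, the region $\frac12\le x_4\le1$, $-1\le y_4\le-\frac12$ is forward invariant as long as $c\le M/4$. At $x_4=\frac12$ we have $\dot x_4\ge\frac38M-\frac32c\ge0$, at $x_4=1$ we have $\dot x_4\le0$, and the conditions for $y_4$ are symmetric. In this region $h\ge1$. So if $c^*>M/4$, then $\hat c\ge M/4$ for every gain, on an open set of initial states, and $M$ may be arbitrarily large. The theorem accordingly fixes $\epsilon>0$ before letting $\gamma\to0$. Whether (6) holds for the noise-free Lorenz pair remains open.

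In summary, under (F) and (T) and with any positive intensity of the common noise, slow speed reduction and coupling enhancement select the critical coupling-speed ratio. The excess cost is of exact order $\sqrt\gamma$ and is asymptotically Rayleigh distributed. The dynamics enters this law only through the combination $D\kappa/\alpha$, which can be measured without adaptation.
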